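\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}

\title[Homotopy classification by twisted intersection forms]{Homotopy classification of $4$-manifolds by intersection forms with local coefficients}
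\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pavlov classified closed $4$-manifolds with fundamental group $\Z/p\rtimes\Z$, $p$ an odd prime, up to homotopy. His invariants are the quadratic $2$-type and an intersection form with local coefficients. We show that the $2$-type and such forms classify for much larger classes of groups. These include all virtually free groups without $2$-torsion, all duality groups of dimension $4$ or $5$, and, in the orientable case, all two-ended groups whose finite $2$-subgroups are cyclic, such as $\Z/n\rtimes\Z$ for every $n$. For any group $\pi$ without $2$-torsion and with $H^2(\pi;\Z\pi)=H^3(\pi;\Z\pi)=0$, the polarized Poincar\'e complexes with given forms are parametrized exactly by $H_6(\pi;\F_2)$. For $G\rtimes\Z$ with $|G|$ odd, we replace the extra forms by a single degree in $(\Z/|G|)^\times$. For Pavlov's groups, his form can be replaced by the image of the fundamental class in $H_4(\pi;\Z^w)$.
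\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ and $X'$ are finite, connected, based Poincar\'e $4$-complexes with chosen fundamental classes. Up to homotopy this includes all closed topological $4$-manifolds. Homotopy equivalences are based and preserve fundamental classes. Unoriented statements follow by also considering $-[X']$.

Let $\pi=\pi_1(X)$, let $w$ be the orientation character, and let $f\colon X\to B$ be the map to the Postnikov $2$-type. Put $z=f_*[X]\in H_4(B;\Z^w)$, and let $c_X\in H_4(\pi;\Z^w)$ be the image of $z$. The \emph{quadratic $2$-type} $Q(X)$ consists of $\pi$, $w$, $\pi_2(X)$, the $k$-invariant and the equivariant intersection form.

A \emph{polarization} of $X'$ is a $3$-connected map $f'\colon X'\to B$ that pulls $w$ back to the orientation character of $X'$. We write $z'=f'_*[X']$. Every isomorphism $Q(X')\to Q(X)$ is induced by a polarization, in general by several. Two polarized complexes are \emph{equivalent} if there is a homotopy equivalence between them commuting up to homotopy with the maps to $B$.

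\subsection{Previous results}
We use the following theorem of Baues and Bleile, which extends work of Hambleton and Kreck \cite{HK}.

\begin{theorem}[{\cite[Theorem 3.1]{BB}}]\label{BB}
Two polarized complexes are equivalent if and only if their fundamental classes have the same image in $H_4(B;\Z^w)$.
\end{theorem}

The problem is to detect this class by intersection forms. In the orientable case, $Q(X)$ is known to be a complete invariant for finite groups whose Sylow $2$-subgroup is periodic, abelian on two generators, or dihedral \cite{HK,Ba,KPR,KNR}. It is complete for free groups \cite{H1}. It is also complete for many $3$-manifold groups, including free products of cyclic groups and $\Z/2\times\Z$, when $w$ is trivial on elements of finite order \cite{HKPR}. For $2$-dimensional groups see \cite{HKT,H2}. If $\pi$ is torsion-free, $H^3(\pi;\Z\pi)=0$ and $\pi_2(X)$ is finitely generated projective, then $Q(X)$ and $c_X$ classify \cite{H3}.

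Products of lens spaces with $S^1$ show that $Q(X)$ does not suffice for $\Z/p\times\Z$. Pavlov \cite[Theorem 1.2]{P} proved that for $\pi=\Z/p\rtimes\Z$, with $p$ an odd prime, the homotopy type is determined by $Q(X)$ together with a $\Z/p$-valued form on $H^2(X;\Z/p)$, where $\pi$ acts on $\Z/p$ by conjugation. This is the theorem we improve. I know of no later extension of it.

\subsection{New results}
For a $\Z\pi$-module $M$ put $M_w=\Z^w\otimes_{\Z\pi}M$. Unadorned tensor products are over $\Z$ and carry the diagonal action. For each module $A$, a polarized complex $X'$ has the form
\[
\lambda^A_{X'}\colon H^2(B;A)\times H^2(B;A)\to (A\otimes A)_w,\qquad (a,b)\mapsto\langle a\cup b,z'\rangle .
\]

\begin{main}\label{A}
Assume one of the following.
\begin{itemize}
\item[(I)] $\pi$ has no element of order $2$, $H^2(\pi;\Z\pi)=H^3(\pi;\Z\pi)=0$, and $H_6(\pi;\F_2)=0$.
\item[(II)] $\pi$ has two ends, its finite $2$-subgroups are cyclic, and $w$ is trivial on elements of order $2$.
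\end{itemize}
Then a polarized complex $X'$ is equivalent to $X$ if and only if $\lambda^A_{X'}=\lambda^A_X$ for all $A$. It suffices to take for $A$ the single finitely generated module $D=C_2(\wt X)/\partial C_3(\wt X)$.
\end{main}

Thus $X'\simeq X$ if and only if some equivalence of their $2$-types preserves $w$ and these forms. Case (I) allows any $w$ and any $\pi_2$. Among groups without $2$-torsion, it contains all virtually free groups, all virtual duality groups of dimension $4$ or $5$, and their free products.

For $\Z/n\rtimes\Z$, a single cyclic coefficient module is enough.

\begin{main}\label{B}
Let $\pi=\langle T,t\mid T^n=1,\ tTt^{-1}=T^q\rangle$, where $n,q\ge1$ are coprime. If $n\equiv2\pmod 4$, assume $w(T)=1$. Put
\[
m=\gcd\bigl(n,\ q^2-w(t),\ 1-w(T)\bigr),
\]
and let $A=\Z/m$, with $T$ acting trivially and $t$ acting by $q$. Then a polarized complex $X'$ is equivalent to $X$ if and only if it has the same equivariant intersection form and the same $\Z/m$-valued form $\lambda^A$.
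\end{main}

In the absence of $2$-torsion, much less than a form is needed.

\begin{main}\label{C}
Let $\pi$ be virtually free with no element of order $2$, and let $\Phi\colon Q(X')\to Q(X)$ be an isomorphism.
\begin{enumerate}
\item $\Phi$ is induced by a homotopy equivalence if and only if it is induced by a polarization for which $z'-z$ lies in the image of $H_4(\wt B;\Z)$. This always holds when $c_X=0$.
\item If $\pi=G\rtimes\Z$ with $G$ any group of odd order, then $\Phi$ has a degree in $(\Z/|G|)^\times$, and $\Phi$ is induced by a homotopy equivalence if and only if its degree is $1$. So at most $|(\Z/|G|)^\times|$ homotopy types share a quadratic $2$-type.
\item If moreover $|G|$ is squarefree, then $\Phi$ is induced by a homotopy equivalence if and only if $\Phi_*c_{X'}=c_X$.
\end{enumerate}
\end{main}

For $\pi=\Z/p\rtimes\Z$, the restriction of Pavlov's form to the cohomology of $\pi$ determines $c_X$ \cite[proof of Theorem 7.2]{P}. So Theorem \ref{C}(3) contains his theorem, and it replaces his form by one element of a group of order at most $p$. If $\pi_2(X)$ is not stably free, then $c_X=0$ \cite[Lemma 6.2]{P}, and the quadratic $2$-type alone classifies. In particular, the $p$ polarized types of \cite[Theorem 8.6]{P} are all homotopy equivalent.

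Finally, we determine exactly what happens without the hypothesis on $H_6$.

\begin{main}\label{D}
Suppose that $\pi$ has no element of order $2$ and $H^2(\pi;\Z\pi)=H^3(\pi;\Z\pi)=0$.
\begin{enumerate}
\item The equivalence classes of polarized complexes with the same forms $\lambda^A$ as $X$, for all $A$, are in bijection with $H_6(\pi;\F_2)$.
\item Suppose $H^j(\pi;\Z\pi)=0$ for all $j\le4$. Then the pairs $(X',\Phi\colon Q(X')\cong Q(X))$, up to homotopy equivalence compatible with $\Phi$, are in bijection with $H_6(\pi;\F_2)$.
\end{enumerate}
\end{main}

For example, the quadratic $2$-type alone classifies when $\pi$ is a duality group of dimension $5$. For $\pi=\Z^n$ with $n\ge5$ there are exactly $2^{\binom n6}$ such pairs. I do not claim that the additional complexes in Theorem \ref{D} are manifolds, or that they stay distinct when the polarization is forgotten. The condition on $w$ in Theorems \ref{A}(II) and \ref{B} cannot be dropped for Poincar\'e complexes (Remark \ref{sharp}).

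\subsection{Method and credits}
We replace the chains of $\wt B$, in the relevant degrees, by an explicit submodule of a simplicial tensor square. This lets us compute the subgroup of $H_4(B;\Z^w)$ that is invisible to cup products.

Several ingredients are adapted from earlier work. The regluing of the top cell comes from \cite{HK} and \cite[Theorem 1.3]{P}. The use of Whitehead's functor on the augmentation ideal goes back to \cite{HK}. Correcting a fundamental class by a self-equivalence of $B$ is an idea used in \cite{H2}. The appearance of mod $2$ group homology in the coinvariants of a quadratic functor parallels Kuz'min's results on relation modules; see \cite[\S6]{IM}. No proof below relies on \cite{P}.

\section{The universal form}

From now on we assume $H^2(\pi;\Z\pi)=H^3(\pi;\Z\pi)=0$. By Shapiro's lemma this holds for virtually free groups, and in particular for two-ended groups.

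For a module, a bounded below chain complex, or a simplicial module $M$, let $\HH_j(M)=H_j(\pi;\Z^w\otimes M)$ denote (hyper)homology. Write $H^w_j(B;A)=H_j(B;\Z^w\otimes A)$.

\subsection{Basic facts}
By \cite[Theorem 2.4]{W} we may take $X$ to be $4$-dimensional, with one $0$-cell and one $4$-cell. We obtain $B$ from $X$ by attaching cells of dimension at least $4$. Let $C=C_*(\wt X)$, and put
\[
\Pi=\pi_2(B),\qquad D=C_2/\partial C_3,\qquad R=\ker(C_1\to C_0),\qquad E=(D\to C_1\to C_0).
\]
The complex $E$ has homology $\Z$ in degree $0$ and $\Pi$ in degree $2$. There are exact sequences
\begin{gather}
0\to\Pi\xrightarrow{\ \iota\ }D\to R\to0,\label{PDR}\\
0\to H^2(\pi;A)\to H^2(B;A)\xrightarrow{\ a\mapsto a|_\Pi\ }\Hom_\pi(\Pi,A)\to H^3(\pi;A).\label{ev}
\end{gather}
A polarization induces isomorphisms on $H^2$ and $H_2$. Hence $\cap z'\colon H^2(B;A)\to H_2^w(B;A)$ is always an isomorphism.

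For $x\in H_4(B;\Z^w)$, $a\in H^2(B;A)$ and $b\in H^2(B;A')$, put
\[
(a,b)_x=\langle a\cup b,x\rangle=\langle a,b\cap x\rangle\in(A\otimes A')_w.
\]
This is natural in the coefficients, and exchanging $a$ and $b$ exchanges the tensor factors. If $A'=\Z\pi$, then $b\cap x\in\Pi$, and under $(A\otimes\Z\pi)_w\cong A$ we have
\begin{equation}\label{freecoef}
(a,b)_x=a|_\Pi(b\cap x).
\end{equation}
Let $u\in H^2(B;D)$ be the class of the projection $C_2\to D$, so that $u|_\Pi=\iota$. Define
\[
\mu\colon H_4(B;\Z^w)\to(D\otimes D)_w,\quad \mu(x)=(u,u)_x,\qquad K=\ker\mu .
\]

\begin{lemma}\label{basic}
Let $X'$ be polarized and put $\delta=z'-z$.
\begin{itemize}
\item[(a)] $K$ is the set of $x$ for which all pairings $(a,b)_x$ vanish. So $\lambda^A_{X'}=\lambda^A_X$ holds for all $A$, or for $A=D$, if and only if $\delta\in K$.
\item[(b)] $X'$ has the same equivariant intersection form as $X$ if and only if
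\begin{equation}\tag{Q}
b\cap\delta=0\quad\text{for all }b\in H^2(B;\Z\pi).
\end{equation}
Every element of $K$ satisfies {\rm(Q)}.
\item[(c)] If $h\in H^2(B;A)$ and $(b,h)_z=0$ for all $b\in H^2(B;\Z\pi)$, then $h\in H^2(\pi;A)$.
\item[(d)] $\Pi$ is the kernel of a homomorphism between products of copies of $\Z\pi$. Both $\Pi$ and $D$ are free abelian.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Every $2$-cocycle factors through $D$. So every class in $H^2(B;A)$ is the image of $u$ under a coefficient homomorphism.

(b) For $A=\Z\pi$, the restriction map in \eqref{ev} is an isomorphism. The adjoint of the equivariant intersection form of $X'$ is its composite with $(\cap z')^{-1}$. This proves the first assertion. The second is \eqref{freecoef} with $a=u$.

(c) The classes $b\cap z$ exhaust $\Pi$, so $h|_\Pi=0$ by \eqref{freecoef}. Now use \eqref{ev}.

(d) As in (b), $\Pi$ is isomorphic to $\Hom_\pi(\Pi,\Z\pi)$, made a left module by $g\mapsto w(g)g^{-1}$. Dualizing a free presentation of $\Pi$ gives the first assertion. So $\Pi$ is a countable subgroup of a product of copies of $\Z$, and it is free abelian by Specker's theorem. Then so is $D$, by \eqref{PDR}.
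\end{proof}

By Theorem \ref{BB} and part (a), Theorem \ref{A} will follow once we prove $K=0$.

Write $M\sim M'$ if $M$ and $M'$ become isomorphic after adding finitely generated projective modules. The \emph{transpose} $\Tr M$ of a finitely presented module is the cokernel of the dual of a finite projective presentation. Up to $\sim$, it depends only on the class of $M$ under $\sim$ \cite{AB}. It commutes with finite sums, induction and localization.

Let $I$ be the augmentation ideal of $\Z\pi$. Let $\ol D$ be $D$ with the right action $x\cdot g=w(g)g^{-1}x$. Poincar\'e duality gives a chain equivalence between $C$ and its conjugate dual. Chain equivalent finite projective complexes become isomorphic after adding contractible ones. Since $C_2\to C_1$ presents $I$, it follows that
\begin{equation}\label{transpose}
\ol D\sim\Tr I .
\end{equation}
Since $D$ is free abelian, we also have $\HH_j(D\otimes M)=\Tor_j^{\Z\pi}(\ol D,M)$.

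\begin{lemma}\label{top}
Let $M$ be a complex concentrated in degrees $0,\dots,d$. Suppose that each term below degree $d$ is a sum of tensor products in which one factor is $\Z\pi$-free. Then $\HH_j(M)\to\HH_{j-d}(M_d)$ is injective for $j=d$ and bijective for $j>d$.
\end{lemma}

\begin{proof}
The terms of $M_{<d}$ are acyclic for group homology, so $\HH_j(M_{<d})=0$ for $j\ge d$. Use the long exact sequence of $M_{<d}\to M\to M_d[d]$.
\end{proof}

\subsection{A quadratic model for $B$}
For a free abelian group $V$, let $\Gamma V\subset V\otimes V$ be the group of symmetric tensors. It is spanned by the elements $x\otimes x$. There are natural exact sequences
\begin{gather}
0\to\Gamma V\to V\otimes V\to\Lambda^2V\to0,\label{s1}\\
0\to\Lambda^2V\to V\otimes V\to\Sym^2V\to0,\label{s2}\\
0\to\Sym^2V\to\Gamma V\xrightarrow{\ \rho\ }V/2\to0.\label{s3}
\end{gather}
In the last one, $xy\mapsto x\otimes y+y\otimes x$ and $\rho(x\otimes x)=x$.

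The space $\wt B=K(\Pi,2)$ is a direct limit of products of copies of $\mathbb{CP}^\infty$. So its odd homology vanishes, and the diagonal identifies $H_4(\wt B)$ with $\Gamma\Pi\subset\Pi\otimes\Pi$. The covering map induces $\varphi\colon(\Gamma\Pi)_w\to H_4(B;\Z^w)$, and
\begin{equation}\label{phi}
(a,b)_{\varphi(\beta)}=(a|_\Pi\otimes b|_\Pi)(\beta).
\end{equation}

From now on, let $V$ be the simplicial $\Z\pi$-module corresponding to $E$ under the Dold--Kan correspondence. It is free abelian in each degree. Let $\epsilon\colon V\to\Z$ be the augmentation and $\ol V$ its kernel.

Let $S$ be the singular simplicial set of $\wt B$. Compose an equivariant, augmentation-preserving equivalence from singular to cellular chains with the projection $C_*(\wt B)\to E$. This gives an equivariant simplicial map $\psi\colon\Z S\to V$. It satisfies $\epsilon\psi(s)=1$ for each simplex $s$, and it is an isomorphism on homology in degrees at most $3$.

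Define a simplicial module $P$ by the exact sequence
\begin{equation}\label{s4}
0\to P\to\Gamma V\xrightarrow{\ \rho-\epsilon\otimes1\ }\ol V/2\to0 .
\end{equation}
The last map sends $x\otimes x$ to $x-\epsilon(x)x$ modulo $2$. It lands in $\ol V/2$ because $\epsilon(x)-\epsilon(x)^2$ is even. Taking $x\in\ol V$ shows that it is onto. The formula $s\mapsto\psi(s)\otimes\psi(s)$ defines an equivariant simplicial map $\Z S\to P$.

\begin{proposition}\label{model}
This map induces an isomorphism $H_4(B;\Z^w)\cong\HH_4(P)$. It identifies $K$ with the kernel of $\HH_4(P)\to\HH_4(V\otimes V)$.
\end{proposition}

\begin{proof}
There is a commutative diagram with exact rows
\begin{equation}\label{ladder}
\begin{array}{ccccccccc}
0&\to&\Sym^2\ol V&\to&P&\xrightarrow{\epsilon\otimes1}&V&\to&0\\
&&\downarrow&&\downarrow&&\|\\
0&\to&\ol V\otimes V&\to&V\otimes V&\xrightarrow{\epsilon\otimes1}&V&\to&0.
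\end{array}
\end{equation}
To check the top row, note that the elements $x$ with $\epsilon(x)=1$ span $V$, and that for these $x\otimes x\in P$ maps to $x$. A symmetric tensor killed by $\epsilon\otimes1$ lies in $\Gamma\ol V$. It belongs to $P$ exactly when $\rho$ kills it, so \eqref{s3} identifies the kernel.

Next we show that the homology of $\Sym^2\ol V$ is free abelian and concentrated in degree $4$. Forgetting the action, $\ol V$ is simplicially homotopy equivalent to a direct sum of copies of the reduced free simplicial abelian group $\wt\Z[S^2]$. Functors applied degreewise preserve simplicial homotopies. So $\Sym^2\ol V$ is homotopy equivalent to a sum of copies of $\wt\Z[S^2\wedge S^2]$ and $\wt\Z[(S^2\wedge S^2)/\Sigma_2]$. Both spaces are $4$-spheres, the second being $\mathbb{CP}^2/\mathbb{CP}^1$. This proves the assertion.

It follows that $P$ has homology only in degrees $0,2,4$, and that $\Z S\to P$ is a homology isomorphism in degrees at most $3$. The composite $\Sym^2\ol V\to\ol V\otimes\ol V\to\Sym^2\ol V$ is multiplication by $2$. Hence
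\[
H_4(P)=H_4(\Sym^2\ol V)\to H_4(V\otimes V)=\Pi\otimes\Pi
\]
is injective. Its image consists of symmetric tensors. Its composite with $H_4(\wt B)\to H_4(P)$ is the diagonal, which is an isomorphism onto $\Gamma\Pi$. Therefore $H_4(\wt B)\cong H_4(P)$.

So the cone of $\Z S\to P$ has no homology in degrees at most $5$. This gives $H_4(B;\Z^w)=\HH_4(\Z S)\cong\HH_4(P)$. By the Alexander--Whitney formula, $\mu$ is the composite
\[
\HH_4(P)\to\HH_4(V\otimes V)\cong\HH_4(E\otimes E)\to(D\otimes D)_w .
\]
The last map is injective by Lemma \ref{top}.
\end{proof}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] $4K=0$.
\item[(b)] With $\tau$ induced by $C_*(\wt B)\to E$, there is an exact sequence
\[
\HH_5(E)\xrightarrow{\ \partial\ }(\Gamma\Pi)_w\xrightarrow{\ \varphi\ }H_4(B;\Z^w)\xrightarrow{\ \tau\ }\HH_4(E)\to0 .
\]
\item[(c)] Every $\delta\in K$ equals $\varphi(\beta)$ for some $\beta$ that maps to zero in $(\Pi\otimes D)_w$.
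\end{itemize}
\end{corollary}

\begin{proof}
(a) The kernel of $\HH_4(P)\to\HH_4(\Gamma V)$ is killed by $2$, by \eqref{s4}. So is the kernel of $\HH_4(\Gamma V)\to\HH_4(V\otimes V)$, because symmetrization $V\otimes V\to\Gamma V$ restricts to multiplication by $2$ on $\Gamma V$.

(b) This is the long exact sequence of the top row of \eqref{ladder}.

(c) The map $\tau$ factors through $\HH_4(V\otimes V)$. So $\tau(\delta)=0$ and $\delta=\varphi(\beta_0)$ for some $\beta_0$. The image of $\beta_0$ in $\HH_4(\ol V\otimes V)$ dies in $\HH_4(V\otimes V)$, so it is the boundary of some $y\in\HH_5(E)$. Then $\beta=\beta_0-\partial y$ maps to zero in $\HH_4(\ol V\otimes V)=\HH_2(\Pi\otimes E)$, and hence in $(\Pi\otimes D)_w$.
\end{proof}

\begin{lemma}[cf.\ \cite{HK} and {\cite[Theorem 1.3]{P}}]\label{realize}
If $\pi$ is infinite and $\delta\in K$, there is a polarized complex with $z'=z+\delta$.
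\end{lemma}

\begin{proof}
The class $\delta$ comes from $H_4(\wt B)$. The group $\pi_3(X^{(2)})=\Gamma\pi_2(X^{(2)})$ maps onto $\Gamma\Pi$. So Whitehead's exact sequence gives $\gamma\in\pi_3(X^{(2)})$ such that the class $[W]$ of the $4$-cell of $W=X^{(2)}\cup_\gamma e^4$ maps to $\delta$.

Write $X=X^{(3)}\cup_\alpha e^4$, and put
\[
X'=X^{(3)}\cup_{\alpha+\gamma}e^4,\qquad Y=X\cup_{X^{(2)}}W .
\]
The complexes $X$ and $X'$ have the same equivariant cellular chain complex. The identity of $X^{(3)}$ extends to maps $X'\to Y\to B$, with $[X']=[X]+[W]$ in $Y$. Both $X\to Y$ and $X'\to Y$ induce isomorphisms on homology and cohomology in degrees at most $3$.

It remains to check that $\cap[X']$ is an isomorphism on $H^j(X';\Z\pi)$. Capping with $[W]$ is zero for $j=1$, since $W$ has no $3$-cells. It is zero for $j=2$, since $\delta$ satisfies (Q). So in these two degrees duality follows from duality for $X$. For $j=0,3$, source and target vanish. For $j=4$ both are infinite cyclic, and the cochain dual to the top cell maps to a generator.
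\end{proof}

\section{Groups without elements of order two}

In this section $\pi$ has no element of order $2$, and $k=\Z_{(2)}$.

\begin{lemma}\label{tor}
The $k\pi$-module $D\otimes k$ has projective dimension at most $2$, and $\HH_j(D\otimes D)\otimes k=0$ for $j\ge1$.
\end{lemma}

\begin{proof}
By Dunwoody's accessibility theorem \cite{Du}, $\pi$ is the fundamental group of a finite graph of groups whose edge groups $G_e$ are finite and whose vertex groups $G_v$ are finite or one-ended. The $G_v$ are finitely presented, because $\pi$ is and the edge groups are finite. The Bass--Serre tree gives an exact sequence
\[
0\to\bigoplus_ek[\pi/G_e]\to\bigoplus_vk[\pi/G_v]\to k\to0 .
\]
Finite subgroups have odd order, so the left term is projective. Hence the kernel of $\bigoplus_vk\pi\to k$ is the direct sum of that term and the modules $\Ind_{G_v}^\pi I_v\otimes k$, where $I_v$ is the augmentation ideal of $\Z G_v$. The summands with $G_v$ finite are projective. Schanuel's lemma and \eqref{transpose} now give
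\[
\ol D\otimes k\sim\bigoplus_{G_v\text{ one-ended}}\Ind_{G_v}^\pi(\Tr I_v)\otimes k .
\]

Let $G_v$ be one-ended, so that $H^0(G_v;\Z G_v)=H^1(G_v;\Z G_v)=0$. Then the $\Z G_v$-cochain complex of a finite presentation complex is a free resolution of $\Tr I_v$ of length $2$. This proves the first assertion. It also shows that
\[
\Tor_j^{\Z G_v}(\Tr I_v,D)=H^{2-j}(G_v;D)\qquad(j\ge1).
\]

The functors $H^0(G_v;-)$ and $H^1(G_v;-)$ vanish on $\Z\pi$, since $G_v$ is finitely generated and one-ended. So they vanish on products of copies of $\Z\pi$. The first also vanishes on submodules of such products, so both vanish on kernels of maps between such products. This applies to $R$, and to $\Pi$ by Lemma \ref{basic}(d). By \eqref{PDR}, both functors vanish on $D$.
\end{proof}

\begin{proposition}\label{H6}
$K\cong H_6(\pi;\F_2)$.
\end{proposition}

\begin{proof}
Write $h_j(M)=\HH_j(M)\otimes k$. Lemmas \ref{top} and \ref{tor} give, for $j\ge5$,
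\begin{equation}\label{vanish}
h_j(V\otimes V)=h_{j-4}(D\otimes D)=0,\qquad h_j(V/2)=\Tor_{j-2}^{\Z\pi}(\ol D,\F_2)=0 .
\end{equation}
Apply \eqref{s2}, \eqref{s3} and \eqref{s1}, in that order. For $j\ge5$ we obtain
\begin{equation}\label{period}
h_j(\Lambda^2V)\cong h_{j+1}(\Sym^2V)\cong h_{j+1}(\Gamma V)\cong h_{j+2}(\Lambda^2V).
\end{equation}

We claim that $h_j(\Lambda^2V)=0$ for $j>8$. By Lemma \ref{tor}, there is a quasi-isomorphism $E'\to E\otimes k$ from a complex of projective $k\pi$-modules in degrees $0,\dots,4$. It is a chain equivalence over $k$. So we may compute with the corresponding simplicial module $V'$.

Since $\pi$ has no element of order $2$, it acts freely on the two-element subsets of any free $\pi$-set. Therefore $\Lambda^2_k$ takes free $k\pi$-modules to free ones, and projective modules to projective ones. Above degree $8$, every element of $V'\otimes_kV'$ is a sum of degenerate elements, and the same holds for its quotient $\Lambda^2_kV'$. So the normalized complex of $\Lambda^2_kV'$ consists of projective modules and vanishes above degree $8$. This proves the claim.

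By \eqref{period}, $h_j(\Lambda^2V)=0$ for all $j\ge5$. Then \eqref{s1} and \eqref{vanish} show that $h_5(\Gamma V)=0$ and that $h_4(\Gamma V)\to h_4(V\otimes V)$ is injective. Since $4K=0$, Proposition \ref{model} and \eqref{s4} give
\[
K\cong\ker\bigl(h_4(P)\to h_4(\Gamma V)\bigr)\cong h_5(\ol V/2).
\]
Finally, the sequence $0\to\ol V/2\to V/2\to\F_2\to0$ and \eqref{vanish} give $h_5(\ol V/2)\cong H_6(\pi;\F_2)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A}(I) and \ref{D}]
By Theorem \ref{BB} and Lemmas \ref{basic}(a) and \ref{realize}, the map $X'\mapsto z'-z$ is a bijection from the set in Theorem \ref{D}(1) to $K$. (If $\pi$ is finite, it has odd order, so $K=0$ and nothing needs to be realized.) Proposition \ref{H6} now gives Theorems \ref{D}(1) and \ref{A}(I).

Suppose that $H^j(\pi;\Z\pi)=0$ for all $j\le4$. By duality $H_3(\wt X)=H_4(\wt X)=0$, so
\[
0\to C_4\to C_3\to C_2\to D\to0
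\]
is exact. Dimension shifting gives $H^2(\pi;D)=0$. Also $H^1(\pi;R)=0$, as in the proof of Lemma \ref{tor}. So $H^2(\pi;\Pi)=0$ by \eqref{PDR}. By obstruction theory and \eqref{ev}, each $\Phi$ is therefore induced by a polarization that is unique up to homotopy.

It remains to show that (Q) implies $\delta\in K$. Write $u\cap\delta=h\cap z$ with $h\in H^2(B;D)$. For $b\in H^2(B;\Z\pi)$ we have $(b,h)_z=(b,u)_\delta=0$. By Lemma \ref{basic}(c), $h\in H^2(\pi;D)=0$. Hence $\mu(\delta)=0$.
\end{proof}

\section{Virtually free groups}

In this section $\pi$ has a free subgroup $F$ of finite index $\nu$. The two lemmas allow $2$-torsion.

\begin{lemma}\label{vf}
The modules $D$ and $\Pi$ are finitely generated and projective over $\Z F$. If $\delta\in H_4(B;\Z^w)$ satisfies {\rm(Q)}, then $\nu\,\mu(\delta)=0$.
\end{lemma}

\begin{proof}
Apply \eqref{transpose} to the finite cover of $X$ with group $F$. The augmentation ideal of $\Z F$ is free, so $D$ is projective over $\Z F$. The syzygy $R$ is also projective over $\Z F$, so \eqref{PDR} splits over $\Z F$. This proves the first assertion.

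The natural map $D\to\Hom_{\Z F}(\Z\pi,D)\cong\Z\pi\otimes_{\Z F}D$ splits over $F$. Hence $D$ has an $F$-split embedding in a finitely generated free $\Z\pi$-module $U$. By (Q), $\mu(\delta)$ maps to zero in $(U\otimes U)_w$. Since $D\otimes D\to U\otimes U$ splits over $F$, the transfer of $\mu(\delta)$ to $F$ vanishes. Thus $\nu\,\mu(\delta)=0$.
\end{proof}

\begin{lemma}\label{order}
If $\delta$ satisfies {\rm(Q)} and $r\,c_X=0$ for an integer $r$, then $r\,\tau(\delta)=0$.
\end{lemma}

\begin{proof}
Let $\chi\in H^2(B;R)$ be the image of $u$. The augmentation of $E$ factors through $E_0=(R\to C_1\to C_0)$, which is quasi-isomorphic to $\Z$. By Lemma \ref{top}, $\HH_4(E)\cong\HH_4(E_0\otimes E)$ embeds in $(R\otimes D)_w$. This embedding sends $\tau(\delta)$ to $(\chi,u)_\delta$. So it suffices to show that $r\chi\cap\delta=0$.

Since $\chi|_\Pi=0$, the class $\chi$ comes from $H^2(\pi;R)$. Thus $r\chi\cap z$ maps to $\chi\cap rc_X=0$ in $\HH_2(R)$. The sequence
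\[
\Pi\otimes R\to H_2^w(B;R)\to\HH_2(R)
\]
is exact. So $r\chi\cap z$ is a finite sum of images of elements of $H_2^w(B;\Z\pi)$ under coefficient maps $\Z\pi\to R$. By duality, $r\chi$ is a finite sum of images of classes $b\in H^2(B;\Z\pi)$ under such maps. Now (Q) gives $r\chi\cap\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
We may take $\nu$ to be odd. Indeed, take a normal free subgroup $F_0$ of finite index, and let $F$ be the preimage of a Sylow $2$-subgroup of $\pi/F_0$. Then $F$ is torsion-free and virtually free, so it is free. By transfer, $H_6(\pi;\F_2)=0$ and $\nu H^2(\pi;\Pi)=0$. In particular $K=0$.

The condition in the theorem is clearly necessary. When $c_X=0$, it holds by Lemma \ref{order} and Corollary \ref{cor}(b).

For sufficiency, suppose that $\delta=z'-z$ satisfies (Q) and is the image of $\beta\in\Gamma\Pi$. Regard $\beta$ as an element of $\Pi\otimes\Pi=H_2(\wt B;\Pi)$. Write its image in $H_2^w(B;\Pi)$ as $h\cap z$, with $h\in H^2(B;\Pi)$. For every $a\in H^2(B;A)$ we then have
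\begin{equation}\label{hformula}
(a,h)_z=(a|_\Pi\otimes1)(\beta).
\end{equation}

First take $a=b\in H^2(B;\Z\pi)$. By \eqref{phi}, the injection $\iota$ sends $(b,h)_z\in\Pi$ to $(b,u)_\delta=0$. So $h\in H^2(\pi;\Pi)$ by Lemma \ref{basic}(c). In particular $h|_\Pi=0$ and $\nu h=0$.

Next take $a=u$ and $a=h$ in \eqref{hformula}. Since $\mu(\delta)$ is fixed by the exchange of tensor factors, we obtain
\begin{equation}\label{three}
(u,\iota_*h)_z=(\iota_*h,u)_z=\mu(\delta),\qquad(h,h)_z=0 .
\end{equation}

Put $\eta=\frac{\nu+1}2h$. Define $s\colon B\to B$ as follows. It is the identity on the $1$-skeleton. On the $2$-cells it is the identity modified by a cocycle representing $\eta$. The cocycle condition lets it extend over the $3$-cells, and there are no further obstructions. By construction $s^*u=u+\iota_*\eta$. Since $\eta|_\Pi=0$, the map $s$ induces the identity on $\pi$ and on $\Pi$. By \eqref{three} and Lemma \ref{vf},
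\[
\mu(s_*z)=(u+\iota_*\eta,\ u+\iota_*\eta)_z=\mu(z)+(\nu+1)\mu(\delta)=\mu(z').
\]
As $K=0$, we get $s_*z=z'$. Theorem \ref{BB}, applied to $(X',f')$ and $(X,sf)$, gives a homotopy equivalence inducing $\Phi$.
\end{proof}

\section{Two-ended groups}

Now let $F\cong\Z$ have finite index in $\pi$. By duality, $H_3(\wt X)$ is infinite cyclic and $H_4(\wt X)=0$. If $\pi=G\rtimes\Z$ with $G$ finite, then $\pi$ acts trivially on $H^1(\pi;\Z\pi)$, so $H_3(\wt X)\cong\Z^w$.

\subsection{The stable category}
Let $k$ be $\Z$ or a localization $\Z_{(\ell)}$ at a prime. The ring $k\pi$ is Noetherian, and
\[
\Ext^j_{k\pi}(M,k\pi)\cong\Ext^j_{kF}(M,kF).
\]
So $k\pi$ has finite self-injective dimension.

Call a finitely generated $k\pi$-module a \emph{lattice} if it is projective over $kF$. For a lattice, the Ext groups above vanish for $j>0$. After tensoring with $\Q$, a lattice becomes projective over $\Q\pi$, by averaging. The kernel of a surjection from a lattice onto a $k$-free module is a lattice, because $k$-free $kF$-modules have projective dimension at most $1$.

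Let $\cS$ be the bounded derived category of finitely generated $k\pi$-modules, modulo perfect complexes. We use the following theorem of Buchweitz \cite[Chapters 4--6]{Bu}, valid over any Noetherian ring of finite self-injective dimension on both sides.
\begin{quote}
If $M,M'$ are finitely generated and $\Ext^j(M,k\pi)=0$ for all $j>0$, then $\Hom_\cS(M,M')$ is $\Hom(M,M')$ modulo the maps that factor through a projective module.
\end{quote}
In particular, lattices $M,M'$ that are isomorphic in $\cS$ satisfy $M\sim M'$, and a lattice that is zero in $\cS$ is projective.

When working over $k$, we write $D,\Pi,R,E,I$ for their tensor products with $k$. By Lemma \ref{vf}, $D$ and $\Pi$ are lattices. Put $H=H_3(\wt X)\otimes k$. The triangle $H[3]\to C\otimes k\to E$ and the definitions give isomorphisms in $\cS$:
\begin{equation}\label{stable}
D[2]\cong E\cong H[4],\qquad R\cong k[-2],\qquad I\cong k[-1].
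\end{equation}

A \emph{line module} is a $k\pi$-module that is free of rank one over $k$. Tensoring with a line module is an autoequivalence of $\cS$.

\begin{lemma}\label{periodic}
Let $k=\Z_{(\ell)}$. In each of the following cases, $k\cong L_0[2]$ in $\cS$.
\begin{itemize}
\item[(a)] $\pi$ is as in Theorem \ref{B}, with $q$ prime to $\ell$, and $L_0=L_q$ is the line module on which $T$ acts trivially and $t$ acts by $q$.
\item[(b)] $\pi$ has an infinite cyclic normal subgroup with finite cyclic quotient, and $L_0=k$.
\end{itemize}
Consequently $D\cong H\otimes L_0^{-1}$ in $\cS$.
\end{lemma}

\begin{proof}
It suffices to find an exact sequence $0\to L_0\to U_1\to U_0\to k\to0$ in which $U_0$ and $U_1$ are finitely generated and have finite projective dimension.

(a) Let $G=\langle T\rangle$, and let $\alpha$ be the automorphism $T\mapsto T^q$ of $kG$. Put $N_j=1+T+\dots+T^{j-1}$. The element $N_q$ is invertible modulo $N_n$ and acts by $q$ on $kN_n$. So it is a unit of $kG$.

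Let $U_0=U_1=kG$, with $t$ acting by $x\mapsto\alpha(x)$ on $U_0$ and by $x\mapsto\alpha(x)N_q$ on $U_1$. Multiplication by $T-1$ is a $k\pi$-map $U_1\to U_0$. Its cokernel is $k$ and its kernel is $kN_n\cong L_q$. Tensoring $U_j$ with $0\to k[\pi/G]\to k[\pi/G]\to k\to0$ gives a free resolution of length one.

(b) Use the periodic resolution of the finite cyclic quotient. Its group ring is induced from the trivial module over the infinite cyclic subgroup, so it has projective dimension at most one over $k\pi$.

The last assertion follows from \eqref{stable}.
\end{proof}

\subsection{Proof of Theorem \ref{A}(II)}
We must show that $K=0$.

\emph{Step 1: reduction.} Transfer to a finite cover commutes with $\mu$. Since $4K=0$, transfer to a cover of odd degree is injective on $K$. Take $F$ to be normal, and pass to the preimage of a Sylow $2$-subgroup of $\pi/F$. We may then assume that all finite subgroups of $\pi$ are cyclic $2$-groups.

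A two-ended group is either $G\rtimes\Z$ or $G_1*_GG_2$, with $G$ finite and $[G_j:G]=2$. In the first case Lemma \ref{periodic}(a) applies, with $q$ odd. In the second case $G_1$ and $G_2$ are cyclic of the same order, and the identity of $G$ extends to an isomorphism $G_2\to G_1$. So $\pi$ retracts onto $G_1$. The kernel is torsion-free and of finite index, hence infinite cyclic, and Lemma \ref{periodic}(b) applies. We work over $k=\Z_{(2)}$.

\emph{Step 2: a submodule of corank one.} Put $L=H\otimes L_0^{-1}$. By Lemma \ref{periodic} and Buchweitz's theorem, there is a module map $e\colon D\to L$ that is an isomorphism in $\cS$. Put $D^+=D\oplus k\pi$ and $\Pi^+=\Pi\oplus k\pi$. Extend $e$ to $D^+$ by a surjection $k\pi\to L$, and let
\[
J=\ker(e\colon\Pi^+\to L).
\]
By \eqref{PDR} and \eqref{stable}, we have in $\cS$
\[
J\cong R[-1]\cong k[-3]\cong I\otimes L_0 .
\]
Both $J$ and $I\otimes L_0$ are lattices. So $J$ is a direct summand of $(I\oplus(k\pi)^r)\otimes L_0$ for some $r$.

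\emph{Step 3: $(\Gamma J)_w$ is torsion-free.} The module $I\oplus(k\pi)^r$ is the kernel $I_\Omega$ of the augmentation $k\Omega\to k$, where $\Omega$ is a free $\pi$-set with $r+1$ orbits. The tensors $(x-y)\otimes(x-y)$, indexed by the two-element subsets $\{x,y\}\subset\Omega$, form a $k$-basis of $\Gamma I_\Omega$. To see this, fix $x_0\in\Omega$ and expand them in terms of the basis $\{x-x_0\}$ of $I_\Omega$.

The group $\pi$ permutes this basis, with stabilizers of order at most $2$. These stabilizers act trivially on $\Z^w\otimes L_0\otimes L_0$, by the hypothesis on $w$. So $(\Gamma(I_\Omega\otimes L_0))_w$ is $k$-free, and its summand $(\Gamma J)_w$ is torsion-free.

\emph{Step 4: conclusion.} By Corollary \ref{cor}(a) and (c), it suffices to prove that $(\Gamma\Pi)_w\to(\Pi\otimes D)_w$ is injective over $k$. Let $\beta$ be in its kernel. Since $L$ has rank one, the sequence
\[
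0\to\Gamma J\to\Gamma\Pi^+\xrightarrow{\ 1\otimes e\ }\Pi^+\otimes L\to0
\]
is exact, as one checks using a $k$-splitting $\Pi^+=J\oplus k$. Regard $(\Gamma\Pi)_w$ as a direct summand of $(\Gamma\Pi^+)_w$. Then $\beta$ maps to zero in $(\Pi^+\otimes L)_w$, so it is the image of some $\gamma\in(\Gamma J)_w$.

The element $\gamma$ is killed by the composite
\[
(\Gamma J)_w\to(J\otimes J)_w\to(\Pi^+\otimes J)_w\to(\Pi^+\otimes D^+)_w .
\]
Each of these maps is rationally injective. For the first this is because it splits rationally. For the other two it is because lattices are rationally projective. So $\gamma$ is torsion, and it vanishes by Step 3. Hence $\beta=0$. \qed

\subsection{Proof of Theorem \ref{B}}
The conditions are clearly necessary. For sufficiency, let $\delta=z'-z$. The hypotheses of Theorem \ref{A}(II) hold, so it is enough to show that $\mu(\delta)=0$. By Lemma \ref{vf} with $F=\langle t\rangle$, we have $n\,\mu(\delta)=0$. So we fix a prime $\ell\mid n$ and work over $k=\Z_{(\ell)}$.

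Choose $q'\in\{q,q+n\}$ such that $qq'-w(t)$ divides $n$ in $k$. This is possible because the two candidate values differ by $qn$, and $q$ is a unit of $k$. Replacing $q$ by $q'$ does not change the group. So by Lemma \ref{periodic}(a), $D$ is isomorphic in $\cS$ to each of
\[
L=\Z^w\otimes L_q^{-1},\qquad L'=\Z^w\otimes L_{q'}^{-1}.
\]
As in Step 2, represent these isomorphisms by surjections $D^+\to L$ and $D^+\to L'$. Their kernels $U$ and $U'$ are lattices that vanish in $\cS$, so they are projective. Consider the exact sequences
\begin{gather*}
0\to D^+\otimes U'\to D^+\otimes D^+\to D^+\otimes L'\to0,\\
0\to U\otimes L'\to D^+\otimes L'\to L\otimes L'\to0.
\end{gather*}

In each sequence the left term is projective, so its coinvariants are torsion-free. Also $H_1(F;\Z^w\otimes-)$ vanishes on each right term. Indeed, $D^+\otimes L'$ is projective over $kF$, and $t$ acts on $\Z^w\otimes L\otimes L'$ by $w(t)/qq'\ne1$. By transfer, $\HH_1$ of each right term is torsion. So both sequences remain short exact after applying $(-)_w$, with torsion-free left terms. Therefore the torsion subgroup of $(D\otimes D)_w$ injects into
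\[
(L\otimes L')_w=k/\bigl(qq'-w(t),\,1-w(T)\bigr)=k/m .
\]
The last equality holds because the ideal contains $n$ and $q'\equiv q\pmod n$.

In particular, $(L\otimes L')_w=(L/m\otimes L'/m)_w$. Modulo $m$ we have $w(T)\equiv1$ and $w(t)/q\equiv w(t)/q'\equiv q$. So both $L/m$ and $L'/m$ are isomorphic to the $\ell$-primary summand of $A$. The image of $\mu(\delta)$ in $k/m$ is therefore a value of $\lambda^A_{X'}-\lambda^A_X$, which is zero. Hence $\mu(\delta)$ vanishes at every prime $\ell\mid n$, and so $\mu(\delta)=0$. \qed

\subsection{Proof of Theorem \ref{C}(2) and (3)}
Let $\pi=G\rtimes F$ with $F=\langle t\rangle$, and take $k=\Z$.

\emph{Definition of the degree.} The triangle $\Z^w[3]\to C\to E$ gives an exact sequence
\[
H_1(\pi;\Z)\to H_4(X;\Z^w)\to\HH_4(E)\to H_0(\pi;\Z)=\Z .
\]
By Lemma \ref{top}, $\HH_4(E)=\HH_2(D)$. The corresponding group for $F$ is zero, by Lemma \ref{vf}. This has two consequences.

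First, $\HH_4(E)$ is torsion, so it is generated by the image $\tau(z)$ of $[X]$. Second, in the same sequence for the cover $X_F$, the class of $t$ maps to $\pm[X_F]$. By naturality, in the sequence for $X$ it maps to $\pm|G|\,[X]$. The class of $t$ generates $H_1(\pi;\Z)$ modulo torsion. Therefore
\[
\HH_4(E)\cong\Z/|G|,\quad\text{with generator }\tau(z).
\]
The same argument applies to a polarized complex $X'$, so $\tau(z')$ is also a generator. Define the \emph{degree} $d\in(\Z/|G|)^\times$ of the polarization by $\tau(z')=d\,\tau(z)$.

\emph{The degree depends only on $\Phi$.} Two polarizations inducing $\Phi$ differ by a cellular self-equivalence $s$ of $B$ that is the identity on $\pi$ and $\Pi$. The endomorphism $\theta=s_*-1$ of $E$ is zero on homology.

Consider the triangle $\Pi[2]\to E\xrightarrow{\epsilon}\Z$ in the derived category. Since $\epsilon\theta=0$, the map $\theta$ lifts to a map $E\to\Pi[2]$. This lift vanishes on $\Pi[2]$, so it factors through $\epsilon$. Thus $\theta=\eta\epsilon$ for some $\eta\colon\Z\to E$ with $\epsilon\eta=0$.

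In $\cS$ we have $E\cong\Z^w[4]$. So $\eta$ and $\epsilon$ become Farrell cohomology classes in $\widehat H^{4}(\pi;\Z^w)$ and $\widehat H^{-4}(\pi;\Z^w)$. Their two composites are their cup products in the two orders, and these agree by graded commutativity \cite[Chapter X]{Br}. Hence $\theta=0$ in $\cS$. By Buchweitz's theorem, the map that $\theta$ induces on $D$ factors through a projective module. So $\theta$ acts as zero on $\HH_2(D)=\HH_4(E)$, and $s$ does not change the degree.

\emph{Proof of (2).} By Corollary \ref{cor}(b), $d=1$ if and only if $z'-z$ comes from $H_4(\wt B)$. So the criterion follows from Theorem \ref{C}(1). The degree is multiplicative under composition. Hence two complexes with isomorphisms to $Q(X)$ of the same degree are homotopy equivalent, which gives the bound.

\emph{Proof of (3).} The condition is clearly necessary. The augmentation sends $\tau(z)$ to $c_X$. So the order $r$ of $c_X$ divides $|G|$, and $\Phi_*c_{X'}=d\,c_X$. If $\Phi_*c_{X'}=c_X$, then $r$ divides $d-1$. By Lemma \ref{order}, $|G|$ divides $r(d-1)$. Therefore $|G|$ divides $(d-1)^2$. Since $|G|$ is squarefree, $d=1$. \qed

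\begin{remark}\label{sharp}
The hypothesis on $w$ in Theorems \ref{A}(II) and \ref{B} is necessary for Poincar\'e complexes; compare \cite{KKR} for $\pi=\Z/2$. Suppose that $\pi$ is two-ended, $g^2=1$ and $w(g)=-1$. Let $X=X_0\#\mathbb{CP}^2$, so that $\Pi=\pi_2(X_0)\oplus\Z\pi\,x$.

The element $\beta=x\otimes gx+gx\otimes x$ generates a summand $\Z/2$ of $(\Gamma(\Z\pi\,x))_w$. It vanishes in $(\Pi\otimes\Pi)_w$, so $\varphi(\beta)\in K$ by \eqref{phi}. The sequence in Corollary \ref{cor}(b) comes from truncating $C_*(\wt B)$, so it is natural in $B$. Adding a free summand to $\Pi$ does not change $\HH_5(E)$. Hence $\ker\varphi$ lies in the summand $(\Gamma\pi_2(X_0))_w$, and $\varphi(\beta)\ne0$. Lemma \ref{realize} now gives a polarized complex that has all the same forms as $X$ but is not equivalent to it.
\end{remark}

\end{document}
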